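\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}

\title{High moments in the Erd\H{o}s--Kac theorem via a positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gorodetsky proved that for $2\le k=O(\log\log x)$ the $k$th centered moment of the number of prime divisors is asymptotic to an explicit multiple of a centered Poisson moment, and likewise for a sum of independent Bernoulli variables. His proof evaluates each of these moments by the saddle point method, in several ranges of $k$. We give a short proof in which no moment is evaluated and the parity of $k$ plays no role. The arithmetic input is unchanged. The saddle point analysis is replaced by two elementary consequences of the recurrence for centered Poisson moments.
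\end{abstract}

\section{Introduction}
Write $\omega(n)$ for the number of distinct primes dividing $n$, and $\EE_{n\le x}$ for the average over the positive integers $n\le x$. Erd\H{o}s and Kac \cite{EK} showed that $\omega$ obeys a central limit theorem. One route to their theorem is the limit
\begin{equation}\label{eq:mom}
\lim_{x\to\infty}\EE_{n\le x}\bigg(\frac{\omega(n)-\log\log x}{\sqrt{\log\log x}}\bigg)^k=\EE(G^k),\qquad G\sim N(0,1),
\end{equation}
which Delange \cite{Delange1953} established for every fixed $k$. He later derived it again \cite{Delange1959} from Selberg's estimate \cite{Selberg} for the mean of $s^{\omega(n)}$. Granville and Soundararajan \cite{GS} obtained a version of \eqref{eq:mom} that is uniform for $k=o((\log\log x)^{1/3})$. Gorodetsky \cite{Gor} showed that the Gaussian approximation fails beyond this range, while a Poisson approximation persists for $k=O(\log\log x)$.

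\subsection{Results}
We give a new proof of the main theorem of \cite{Gor}. Set
\begin{equation}\label{eq:defs}
P(s):=\prod_p\Big(1-\frac1p\Big)^{s}\Big(1+\frac{s}{p-1}\Big),\qquad
F(s):=\frac{P(s)}{\Gamma(s)},\qquad
a:=\gamma+\sum_p\Big(\log\Big(1-\frac1p\Big)+\frac1p\Big).
\end{equation}
For bounded $s$ the factors of $P$ are $1+O(p^{-2})$. Hence the product converges locally uniformly in $\CC$, and $P$ and $F$ are entire and positive on $(0,\infty)$. Throughout, $X(\lambda)$ denotes a Poisson random variable with mean $\lambda$.

\begin{thm}[{Gorodetsky \cite[Thm.~1.1]{Gor}}]\label{thm:main}
Let $A>0$ be fixed and put $\lambda=\log\log x$. Let $X_p\sim\mathrm{Bernoulli}(1/p)$ be independent, and let $r$ be the positive root of $r(e^r-1)=k/\lambda$. Then, as $x\to\infty$ and uniformly for integers $2\le k\le A\lambda$,
\begin{align}
\EE_{n\le x}(\omega(n)-\lambda-a)^k&\sim\frac{F(e^r)}{e^{ra}}\,\EE(X(\lambda)-\lambda)^k,\label{eq:main1}\\
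\EE_{n\le x}\bigg(\omega(n)-\sum_{p\le x}\frac1p\bigg)^k&\sim\frac{e^{-\gamma(e^r-1)}}{\Gamma(e^r)}\,\EE\bigg(\sum_{p\le x}X_p-\sum_{p\le x}\frac1p\bigg)^k.\label{eq:main2}
\end{align}
When $k=o(\lambda)$ we have $r\to0$, and the two factors depending on $r$ tend to $1$.
\end{thm}

In \cite{Gor}, the moments of each of the three distributions are estimated in three overlapping ranges of $k$, and the resulting formulas are matched. These estimates rest on three lemmas about contour integrals. The integrals are delicate because a positive and a negative saddle point both contribute when $k=O(\lambda^{1/3})$, and they nearly cancel for small odd $k$.

We work with ratios of moments instead. If $c_k=\EE(X(\lambda)-\lambda)^k/k!$, then each moment in Theorem~\ref{thm:main}, divided by the $k$th Poisson moment, is a linear combination of the ratios $c_{k-j}/c_k$. The $c_k$ satisfy a recurrence with positive coefficients, and this alone is enough to bound the ratios and to find the limits we need. As in \cite{Gor}, the arithmetic enters through the classical theorems of Selberg and Mertens. Beyond them we use only Cauchy's inequality for Taylor coefficients, passage to subsequences and dominated convergence. The explicit formulas for individual moments in \cite{Gor} are neither used nor reproved here.

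The tools have well-known sources. Reading off the coefficients of a product from a ratio limit is the idea of Schur's lemma; see \cite[Part~I, Problem~178]{PS} and \cite[Thm.~2]{Bender}. We find the ratio limit by following a sequence that attains a limit superior, a device from the proof of the renewal theorem by Erd\H{o}s, Feller and Pollard \cite{EFP} (compare Choquet and Deny \cite{CD}). The recurrence is classical, and the combinatorics of the $c_k$ is discussed by Privault \cite{Privault}. The view of Selberg's and Mertens' theorems as instances of mod-Poisson convergence is due to Kowalski and Nikeghbali \cite{KN}. For high moments of Poisson type by way of a local limit theorem, see Khorunzhiy \cite{Kho}.

\subsection*{Structure of paper}
Section~\ref{sec:full} states a general comparison result and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:lemmas} reduces that result to two lemmas on the $c_k$, which are proved in \S\ref{sec:proofs}. Section~\ref{sec:origin} comments on the choice of centering and is not needed for the proofs.

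\section{Full results}\label{sec:full}
Both halves of Theorem~\ref{thm:main} come from the next proposition, which involves no arithmetic.

\begin{proposition}\label{prop:transfer}
Let $Z_x$ be real random variables with entire moment generating functions, and let $\lambda=\lambda(x)\to\infty$ as $x\to\infty$. Suppose that
\[
H_x(z):=e^{-\lambda(e^z-z-1)}\,\EE e^{zZ_x}\longrightarrow H(z)
\]
locally uniformly in $\CC$, and that $H'(0)=0$. Fix $A>0$. Then, uniformly for $2\le k\le A\lambda$,
\begin{equation}\label{eq:transfer}
\frac{\EE Z_x^k}{\EE(X(\lambda)-\lambda)^k}=H(r)+o(1),
\end{equation}
where $r$ is the positive root of $r(e^r-1)=k/\lambda$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Selberg's theorem \cite[Thm.~2]{Selberg} states that, for every $R>0$,
\begin{equation}\label{eq:selberg}
(\log x)^{1-s}\,\EE_{n\le x}s^{\omega(n)}=F(s)+O_R(1/\log x)\qquad(s\in\CC,\ |s|\le R,\ x\ge3).
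\end{equation}
Mertens' theorems \cite[Thm.~2.7]{MV} state that $\sum_{p\le x}1/p-\log\log x\to a$ and $(\log x)\prod_{p\le x}(1-1/p)\to e^{-\gamma}$. For $Y_x=\sum_{p\le x}X_p$ we have $\EE s^{Y_x}=\prod_{p\le x}(1-1/p)(1+s/(p-1))$, and so
\begin{equation}\label{eq:bern}
(\log x)^{1-s}\,\EE s^{Y_x}
=\bigg((\log x)\prod_{p\le x}\Big(1-\frac1p\Big)\bigg)^{1-s}\prod_{p\le x}\Big(1-\frac1p\Big)^{s}\Big(1+\frac{s}{p-1}\Big)
\longrightarrow B(s):=e^{\gamma(s-1)}P(s)
\end{equation}
locally uniformly. From \eqref{eq:defs} we get $P(1)=1$ and, by logarithmic differentiation, $P'(1)=a-\gamma$. As $\Gamma'(1)=-\gamma$, it follows that $F(1)=B(1)=1$ and $F'(1)=B'(1)=a$.

Let $(W_x,\Phi)$ be either $(\omega(n),F)$, with $n\le x$ uniformly distributed, or $(Y_x,B)$. Given real numbers $t_x\to a$, take $Z_x=W_x-\lambda-t_x$. Putting $s=e^z$ in \eqref{eq:selberg} or \eqref{eq:bern} gives
\[
H_x(z)=e^{-t_xz}(\log x)^{1-e^z}\,\EE e^{zW_x}\longrightarrow H(z)=e^{-az}\Phi(e^z)
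\]
locally uniformly, and $H'(0)=\Phi'(1)-a\Phi(1)=0$. So Proposition~\ref{prop:transfer} applies. Since $r^2\le r(e^r-1)=k/\lambda$, the number $r$ lies in $[0,\sqrt A]$, where $H$ has a positive minimum. Therefore
\begin{equation}\label{eq:both}
\EE(W_x-\lambda-t_x)^k\sim e^{-ar}\Phi(e^r)\,\EE(X(\lambda)-\lambda)^k
\end{equation}
uniformly for $2\le k\le A\lambda$.

The case $W_x=\omega(n)$, $t_x=a$ is \eqref{eq:main1}. For \eqref{eq:main2}, take $t_x=\sum_{p\le x}1/p-\lambda$ and divide the two instances of \eqref{eq:both}, noting that $F(s)/B(s)=e^{-\gamma(s-1)}/\Gamma(s)$. The last assertion of the theorem follows from $r^2\le k/\lambda$. \qed

\section{Generating function lemmas}\label{sec:lemmas}
For $\lambda>0$ define $c_n=c_n(\lambda)$ by
\begin{equation}\label{eq:gen}
\sum_{n\ge0}c_nz^n=\EE e^{z(X(\lambda)-\lambda)}=e^{\lambda(e^z-z-1)}=\exp\bigg(\lambda\sum_{j\ge2}\frac{z^j}{j!}\bigg),
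\end{equation}
and put $c_n=0$ for $n<0$. Expanding the last expression shows that $c_0=1$, $c_1=0$, $c_2=\lambda/2$, and $c_n>0$ for all $n\ge2$. Our first lemma bounds the ratios of these numbers.

\begin{lem}\label{lem:bound}
If $A\ge2$ and $2\le k\le A\lambda$, then $c_{k-j}/c_k\le(2A)^j$ for all $j\ge0$.
\end{lem}

The second lemma identifies their limits.

\begin{lem}\label{lem:ratio}
Let $\alpha\ge0$, and let $\rho\ge0$ be the solution of $\rho(e^\rho-1)=\alpha$. If $\lambda\to\infty$ and $k/\lambda\to\alpha$ with $k\ge2$, then $c_{k-j}/c_k\to\rho^j$ for each fixed $j\ge2$.
\end{lem}

\subsection{Proof of Proposition~\ref{prop:transfer}}
We may assume $A\ge2$. By compactness of $[0,A]$, it suffices to prove \eqref{eq:transfer} along every sequence of pairs $(x,k)$ with $x\to\infty$ and $2\le k\le A\lambda$ for which $k/\lambda$ has a limit $\alpha$. Along such a sequence $r$ tends to the number $\rho$ of Lemma~\ref{lem:ratio}, so $H(r)\to H(\rho)$.

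Write $H_x(z)=\sum_jb_j(x)z^j$ and $H(z)=\sum_jb_jz^j$. The coefficient of $z^k$ in $\EE e^{zZ_x}=H_x(z)\sum_nc_nz^n$ gives the identity
\begin{equation}\label{eq:conv}
\frac{\EE Z_x^k}{\EE(X(\lambda)-\lambda)^k}=b_0(x)+b_1(x)\frac{c_{k-1}}{c_k}+\sum_{j\ge2}b_j(x)\frac{c_{k-j}}{c_k}.
\end{equation}
By Cauchy's inequality on $|z|=4A$, we have $b_j(x)\to b_j$, and $|b_j(x)|\le C(4A)^{-j}$ for all large $x$, with $C$ independent of $j$ and $x$. By Lemma~\ref{lem:bound}, the $j$th term in \eqref{eq:conv} is at most $C2^{-j}$ in absolute value, so we may pass to the limit term by term. The term $j=1$ tends to $0$, because $b_1(x)\to b_1=0$ and $c_{k-1}/c_k\le2A$. A term with $j\ge2$ tends to $b_j\rho^j$ by Lemma~\ref{lem:ratio}. Thus \eqref{eq:conv} tends to $b_0+\sum_{j\ge2}b_j\rho^j=H(\rho)$. \qed

\section{Proofs of generating function lemmas}\label{sec:proofs}
The operator $z\frac{\mathrm d}{\mathrm dz}$ multiplies \eqref{eq:gen} by $\lambda z(e^z-1)$. In terms of coefficients,
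\begin{equation}\label{eq:rec}
nc_n=\lambda\sum_{j\ge2}\frac{c_{n-j}}{(j-1)!}=\lambda\Big(c_{n-2}+\frac{c_{n-3}}{2}+\frac{c_{n-4}}{6}+\cdots\Big)\qquad(n\in\ZZ).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:bound}}
Let $2\le n\le A\lambda$. Using \eqref{eq:rec} at $n-1$, $n-2$ and $n$ in turn, and recalling that $A\ge2$, we find
\[
(n-1)c_{n-1}=\lambda c_{n-3}+\lambda\sum_{j\ge2}\frac{c_{n-2-j}}{j!}
\le\lambda c_{n-3}+(n-2)c_{n-2}
\le A\lambda\Big(\frac{c_{n-3}}{2}+c_{n-2}\Big)\le Anc_n.
\]
Hence $c_{n-1}\le2Ac_n$, and iterating this proves the lemma for $j<k$. For $j=k$ we have $c_0=(2/\lambda)c_2\le Ac_2\le A(2A)^{k-2}c_k$. For $j>k$ the ratio vanishes. \qed

\subsection{Proof of Lemma~\ref{lem:ratio}}
Keeping a single term in \eqref{eq:rec} gives $c_{k-j}/c_k\le(j-1)!\,k/\lambda$ for $j\ge2$. This settles the case $\alpha=0$.

Now let $\alpha>0$. Then $k\to\infty$, and the hypothesis is unaffected when $k$ is shifted by a fixed integer. It therefore suffices to prove that $c_{k-1}/c_k\to\rho$. Consider the limit superior over all pairs $(\lambda,k)$,
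\[
q:=\lim_{\varepsilon\to0^+}\ \sup\bigg\{\frac{c_{k-1}(\lambda)}{c_k(\lambda)}:\ \lambda\ge\frac1\varepsilon,\ k\ge2,\ \Big|\frac k\lambda-\alpha\Big|\le\varepsilon\bigg\}.
\]
It is finite by Lemma~\ref{lem:bound} with $A=\alpha+2$. Choose a sequence of pairs with $\lambda\to\infty$, $k/\lambda\to\alpha$ and $c_{k-1}/c_k\to q$. By Lemma~\ref{lem:bound} and a diagonal argument, we may assume that $u_j:=\lim c_{k-j}/c_k$ exists for every $j\ge0$. Then
\begin{equation}\label{eq:ineq}
u_0=1,\qquad u_1=q,\qquad u_{j+1}\le qu_j\quad(j\ge0),
\end{equation}
where the inequality comes from the definition of $q$ applied to the pairs $(\lambda,k-j)$.

Take $n=k-i$ in \eqref{eq:rec} and divide by $\lambda c_k$. The $j$th term on the right is then at most $(2A)^{i+j}/(j-1)!$, so dominated convergence gives
\begin{equation}\label{eq:limrec}
\alpha u_i=\sum_{j\ge2}\frac{u_{i+j}}{(j-1)!}\qquad(i\ge0).
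\end{equation}
The cases $i=0$ and $i=1$ combine to give
\[
0=\alpha(qu_0-u_1)=\sum_{j\ge2}\frac{qu_j-u_{j+1}}{(j-1)!}.
\]
By \eqref{eq:ineq} the terms all have the same sign, so they all vanish. Thus $u_{2+j}=q^ju_2$ for $j\ge1$. In particular $u_2\ne0$, since otherwise the case $i=0$ of \eqref{eq:limrec} would give $\alpha=0$. The case $i=2$ now reads
\[
\alpha=\sum_{j\ge2}\frac{q^j}{(j-1)!}=q(e^q-1),
\]
and so $q=\rho$.

If $\sup$ is replaced by $\inf$ in the definition of $q$, the inequality in \eqref{eq:ineq} is reversed and nothing else changes. So the limit inferior also equals $\rho$. \qed

\section{Origin of the centering condition}\label{sec:origin}
When $\alpha=0$, Lemma~\ref{lem:ratio} does not extend to $j=1$. Indeed, for fixed $m\ge1$ and $\lambda\to\infty$, \eqref{eq:gen} gives
\[
c_{2m}\sim\frac{(\lambda/2)^m}{m!},\qquad c_{2m+1}\sim\frac{\lambda}{6}\cdot\frac{(\lambda/2)^{m-1}}{(m-1)!}.
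\]
So for fixed $k\ge2$ the ratio $c_{k-1}/c_k$ tends to $0$ if $k$ is even and to $6/(k-1)$ if $k$ is odd. The hypothesis $H'(0)=0$ therefore cannot be dropped from Proposition~\ref{prop:transfer}. On the other hand, this ratio enters \eqref{eq:conv} with the coefficient $b_1(x)=\EE Z_x$. Once $Z_x$ is centered to within $o(1)$, as it is in Theorem~\ref{thm:main}, the ratio only has to be bounded. This is why our argument need not separate odd from even $k$, or locate the transition at $k\asymp\lambda^{1/3}$.

\end{document}
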